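\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Br}{Br}

\title{A unirational Siegel modular threefold which is not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

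\begin{document}
\maketitle

\begin{abstract}
We define, by three congruences modulo $4$, a subgroup of $\Sp_4(\ZZ)$ whose
Siegel modular threefold is unirational but not stably rational over $\CC$.
This gives a negative answer to the stable Lüroth problem for Siegel modular
varieties, in the smallest possible dimension. We describe the function field
in terms of the Rosenhain invariants of curves of genus $2$, and we prove that
its unramified Brauer group has order $2$, with an explicit generator. The
threefold lies between two rational Siegel modular threefolds in a tower of
double covers. Its natural model over $\QQ$ is unirational over $\QQ$, and the
same Brauer class shows that its rational points are not dense in its $2$-adic
points.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results}

\paragraph{The Lüroth problem for Siegel modular varieties.}
Let $\HH_g$ be the Siegel upper half space and $\Gamma$ an arithmetic subgroup
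of $\Sp_{2g}(\QQ)$. The Siegel modular variety $X_\Gamma:=\Gamma\backslash\HH_g$
classifies polarized abelian varieties of dimension $g$ with a level structure.
Few of these varieties are unirational: for instance, only finitely many
subgroups of finite index of $\Sp_4(\ZZ)$ give a threefold which is not of
general type \cite{Bor99}. Many of the unirational ones have been shown to be
rational (see the survey \cite{HS02}), but there are exceptions
\cite{GP01,BM16}.

This leaves the stable form of the question. Recall that a variety $X$ is
\emph{stably rational} if $X\times\PP^n$ is rational for some $n$.
\emph{Is every unirational complex Siegel modular variety stably rational?}
To our knowledge no counterexample was known, for any $g$. We give one for
$g=2$.

\begin{defi*}
Let $\Gamma$ be the set of matrices
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Sp_4(\ZZ)$, written
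in $2\times2$ blocks, which are congruent to the identity modulo $2$ and satisfy
\[
b_{12}\equiv0,\qquad b_{11}+c_{11}+c_{12}\equiv0,\qquad
a_{11}+a_{12}+a_{22}+b_{22}+c_{12}\equiv2\pmod 4.
\]
\end{defi*}

We will see that $\Gamma$ is a subgroup of index $8$ of the principal congruence
subgroup $\Gamma(2)$, and that it contains $\Gamma(4)$.

\begin{introthm}[The counterexample, see §\ref{subsec:nontrivial}]\label{thmA}
The complex threefold $X_\Gamma$ is unirational. It is not stably rational, nor
even retract rational. More precisely:
\begin{itemize}
\item There are groups
$\Gamma(4)\subset\Gamma'\subset\Gamma\subset\Gamma''\subset\Gamma(2)$ such that
$X_{\Gamma'}\to X_\Gamma$ and $X_\Gamma\to X_{\Gamma''}$ have degree $2$, and
both $X_{\Gamma'}$ and $X_{\Gamma''}$ are rational.
\item Every dominant rational map $\PP^3\dashrightarrow X_\Gamma$ has even degree.
\end{itemize}
\end{introthm}

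Unirational complex curves and surfaces are rational, so neither the genus nor
the dimension can be lowered.

\paragraph{The function field.}
A curve of genus $2$ with ordered Weierstrass points has a Rosenhain equation
\[
Y^2=T(T-1)(T-x)(T-y)(T-z),
\]
and $x,y,z$ generate the function field of $X_{\Gamma(2)}$. A monodromy
computation (Proposition \ref{prop:function_field}) shows that the function field
of $X_\Gamma$ is obtained by adjoining elements $\xi,\eta,w$ such that
\begin{equation}\label{eq:cover}
x\xi^2=z,\qquad y\eta^2=1-z,\qquad w^2=(1-x)(1-y)(y-x).
\end{equation}
Thus $X_\Gamma$ is birational to the conic bundle $x\xi^2+y\eta^2=1$ over the
rational surface given by the last equation.

\paragraph{The Brauer group.}
The obstruction we use is the unramified Brauer group, which we compute
completely.

\begin{introthm}[The unramified Brauer group, see §\ref{subsec:order}]\label{thmB}
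The group $\Br_{nr}(\CC(X_\Gamma)/\CC)$ has order $2$ and is generated by the
quaternion class $(x,1-y)$. Consequently, for every smooth projective model
$\widetilde X$ of $X_\Gamma$ we have
\[
H^3(\widetilde X,\ZZ)_{tor}\simeq\ZZ/2\ZZ.
\]
\end{introthm}

\paragraph{Rational points.}
Let $U$ be the open subset of $\mathbb A^3_\QQ$ on which $0,1,x,y,z$ are pairwise
distinct. The equations \eqref{eq:cover} define a finite étale cover
$\mathcal X\to U$, and $\mathcal X_\CC$ is birational to $X_\Gamma$.

\begin{introthm}[Failure of weak approximation, see §\ref{sec:points}]\label{thmC}
The variety $\mathcal X$ is unirational over $\QQ$, so $\mathcal X(\QQ)$ is
Zariski dense. However $\mathcal X(\QQ)$ is not dense in $\mathcal X(\QQ_2)$.
Namely, the curve
\[
Y^2=T(T-1)(T-13)(T-3)(T+11)
\]
gives points of $\mathcal X(\QQ_2)$ with $(x,y,z)=(13,3,-11)$, whereas no point of
$\mathcal X(\QQ)$ satisfies $x\in5+8\ZZ_2$ and $y\in3+4\ZZ_2$.
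\end{introthm}

\subsection{Comparison with other works}

\paragraph{\cite{GP01,BM16}}
These are the closest earlier results. Gross--Popescu proved that the moduli
space of $(1,11)$-polarized abelian surfaces with canonical level structure is
birational to the Klein cubic threefold. It is therefore unirational, and it is
irrational by Clemens--Griffiths \cite{CG72}. Bolognesi--Massarenti
\cite[Theorem 5.18]{BM16} found another unirational and irrational Siegel
threefold, which classifies $(1,12)$-polarized surfaces with a symmetric theta
structure and an odd theta characteristic. Both statements concern rationality
only, and the criterion of Clemens--Griffiths does not obstruct stable
rationality.

\paragraph{\cite{CC22,LS25}}
Calegari--Chidambaram showed that the twist of $X_{\Gamma(3)}$ by a surjective
mod $3$ Galois representation is irrational over $\QQ$. They use the Galois
module structure of the Picard group, which is a stable invariant, but their
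varieties become rational over a finite extension of $\QQ$. Our obstruction
persists over $\CC$. In the positive direction, Loughran--Sankaran proved that the
moduli space of principally polarized abelian threefolds is stably rational over
$\QQ$, and applied this to lift abelian threefolds from $\FF_p$ to $\QQ$.
Theorem \ref{thmC} shows that, in the presence of a level structure, unirationality
over $\QQ$ does not suffice to approximate $p$-adic points by rational points.

\paragraph{\cite{AM72,CTO89,Har96}}
The idea of detecting stable irrationality by the Brauer group of a conic bundle
is due to Artin--Mumford. We follow the birational version of
Colliot-Thélène--Ojanguren, in which a class is tested against all discrete
valuations and no resolution of the threefold is needed. Harari showed that
classes which survive over an algebraic closure can give a Brauer--Manin
obstruction. We claim no novelty for these methods. Our contribution is to find a
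congruence subgroup to which they apply, together with its unramified class.

\subsection{Notations}

\paragraph{Symplectic groups.}
The symplectic form on $\ZZ^4$ is $\langle v,v'\rangle={}^tvJv'$, where
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in $2\times2$
blocks. The coordinates of a vector are denoted $(p_1,p_2,q_1,q_2)$. The group
$\Gamma(n)$ is the kernel of $\Sp_4(\ZZ)\to\Sp_4(\ZZ/n\ZZ)$. We regard $\HH_2$ as
the space of principally polarized abelian surfaces $A$ with a symplectic
isomorphism $H_1(A,\ZZ)\simeq\ZZ^4$, on which $\Sp_4(\ZZ)$ acts with kernel
$\{\pm1\}$. Its arithmetic quotients carry their Baily--Borel algebraic structure.

\paragraph{Brauer groups.}
Let $L$ be a field of characteristic $\neq2$ and let $s,t\in L^\times$. We write
$s\sim t$ if $s/t$ is a square. The class of the quaternion algebra attached to
$s,t$ is denoted $(s,t)\in\Br(L)$, and $\Br(L)$ is written additively. This symbol
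is symmetric and bimultiplicative, depends only on square classes, and satisfies
\[
(s,-s)=0,\qquad (s,1-s)=0\quad(s\neq1).
\]
It vanishes if the conic $s\xi^2+t\eta^2=1$ has an $L$-point. The other facts that
we need on Brauer groups are stated in Appendix \ref{app}.

\section{The function field of \texorpdfstring{$X_\Gamma$}{X Gamma}}

\subsection{Characters of \texorpdfstring{$\Gamma(2)$}{Gamma(2)}}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(2)$,
put
\[
\sigma(\gamma):=\tfrac12(\gamma-1)J^{-1}\equiv
\frac12\begin{pmatrix}b&a-1\\d-1&c\end{pmatrix}\pmod2.
\]
The relation $\gamma J\,{}^t\gamma=J$, read modulo $4$, says that this matrix over
$\FF_2$ is symmetric. The map $\sigma$ is a homomorphism to the additive group of
symmetric matrices, and its kernel is $\Gamma(4)$.

\begin{defi}
For a quadratic form $Q(v)=\sum_{k\leq l}Q_{kl}v_kv_l$ on $\FF_2^4$, define a
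character $\chi_Q:\Gamma(2)/\Gamma(4)\to\FF_2$ by
\[
\chi_Q(\gamma):=\sum_{k\leq l}Q_{kl}\,\sigma(\gamma)_{kl}.
\]
\end{defi}

In other words, one replaces in $Q$ the monomials $p_ip_j$, $q_iq_j$, $p_iq_j$ by
the $(i,j)$ entries of $b/2$, $c/2$, $(a-1)/2$ respectively.

\begin{lem}\label{lem:transvection}
Let $\delta\in\ZZ^4$ and let $\tau_\delta:v\mapsto v+\langle\delta,v\rangle\delta$
be the associated transvection. Then
$\chi_Q(\tau_\delta^{\pm2})=Q(\delta\bmod2)$.
\end{lem}
\begin{proof}
We have $\tau_\delta^{\pm2}=1\pm2\,\delta\,{}^t\delta J$, so
$\sigma(\tau_\delta^{\pm2})$ is the matrix $(\delta_k\delta_l)_{k,l}$.
\end{proof}

\begin{defi}
Consider the quadratic forms
\begin{align*}
Q_1&=p_1p_2, & Q_2&=p_1^2+q_1^2+q_1q_2,\\
Q_3&=p_2^2+q_1q_2+p_1q_1+p_1q_2+p_2q_2, & Q_4&=p_1^2+p_1q_2.
\end{align*}
For $1\leq r\leq4$, let $\Gamma_r\subset\Gamma(2)$ be the intersection of the
kernels of $\chi_{Q_1},\dots,\chi_{Q_r}$.
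\end{defi}

The vanishing of $\chi_{Q_1},\chi_{Q_2},\chi_{Q_3}$ amounts to the three
congruences of the introduction, so $\Gamma=\Gamma_3$. The value $\chi_Q(-1)$ is
the sum of the coefficients of $p_1q_1$ and $p_2q_2$ in $Q$. Hence every
$\Gamma_r$ contains $-1$.

\subsection{Monodromy of the Rosenhain family}

Put $(e_1,\dots,e_5):=(0,1,x,y,z)$. The variety $U$ is the complement in
$\mathbb A^3$ of the nine planes $H_{ij}:e_i=e_j$, for $i<j$ and $(i,j)\neq(1,2)$.
Over $U(\CC)$ we have the family of curves of genus $2$ with equation
$Y^2=\prod_i(T-e_i)$. We use the following classical facts
(see \cite[Chapter IIIa]{Mum84} and \cite{vdG82,HS02}).
\begin{enumerate}
\item For a fiber $C$, the group $H_1(C,\FF_2)$ is identified with the group of
subsets of even cardinality of $\{1,\dots,5\}$, under symmetric difference. The
intersection pairing is $(I,I')\mapsto|I\cap I'|\bmod2$. The cycle lying over a
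simple arc from $e_i$ to $e_j$, avoiding the other branch points, has class
$\{i,j\}$.
\item Choose a symplectic basis of this group of subsets. It gives a level $2$
structure on each Jacobian, and the resulting morphism
$U_\CC\to X_{\Gamma(2)}$ is birational.\footnote{This is Torelli's theorem,
together with the correspondence between level $2$ structures and orderings of the
six Weierstrass points.}
\item The monodromy of a small loop $m_{ij}$ around $H_{ij}$ is
$\tau_\delta^{\pm2}$, where $\delta$ is the cycle over a short arc from $e_i$ to
$e_j$. This is the Picard--Lefschetz formula; the exponent $2$ appears because the
smoothing parameter of the node is $(e_i-e_j)^2$.
\end{enumerate}
We choose the basis
\[
\{1,3,4,5\},\qquad\{3,4\},\qquad\{2,3,4,5\},\qquad\{3,5\},
\]
with coordinates $p_1,p_2,q_1,q_2$ in this order. The only odd intersections are
those of the first set with the third and of the second with the fourth, so the
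basis is symplectic. We lift it to a symplectic basis of $H_1(C,\ZZ)$ at a base
point, and obtain the monodromy representation
\[
\rho:\pi_1(U(\CC))\to\Gamma(2).
\]

\begin{defi}
Consider the following invertible functions on $U$:
\[
u_1=xz,\qquad u_2=xyz(1-z),\qquad u_3=u_2\,(1-x)(1-y)(y-x),\qquad u_4=z.
\]
For a subfield $k$ of $\CC$ and $1\leq r\leq4$, put
$K_{r,k}:=k(x,y,z)(\sqrt{u_1},\dots,\sqrt{u_r})$.
\end{defi}

The $u_r$ are independent modulo squares in $\CC(x,y,z)$, as one sees by looking
successively at their orders along $x=1$, $y=0$, $x=0$ and $z=0$.

\begin{prop}\label{prop:function_field}
For $1\leq r\leq4$, the group $\Gamma_r$ has index $2^r$ in $\Gamma(2)$ and
$\CC(X_{\Gamma_r})=K_{r,\CC}$.
\end{prop}
\begin{proof}
By (1), (3) and Lemma \ref{lem:transvection}, we have
$\chi_Q(\rho(m_{ij}))=Q(\{i,j\})$ for every $Q$. The values for our four forms are
as follows.
\[
\begin{array}{c|c|c|cccc}
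H_{ij}&\{i,j\}&(p_1,p_2,q_1,q_2)&Q_1&Q_2&Q_3&Q_4\\ \hline
x=0&\{1,3\}&(1,1,0,1)&1&1&1&0\\
y=0&\{1,4\}&(1,0,0,1)&0&1&1&0\\
z=0&\{1,5\}&(1,1,0,0)&1&1&1&1\\
x=1&\{2,3\}&(0,1,1,1)&0&0&1&0\\
y=1&\{2,4\}&(0,0,1,1)&0&0&1&0\\
z=1&\{2,5\}&(0,1,1,0)&0&1&1&0\\
x=y&\{3,4\}&(0,1,0,0)&0&0&1&0\\
x=z&\{3,5\}&(0,0,0,1)&0&0&0&0\\
y=z&\{4,5\}&(0,1,0,1)&0&0&0&0
\end{array}
\]
For each $n$, the column of $Q_n$ lists the orders of vanishing of $u_n$ along the
nine planes. Since the loops $m_{ij}$ generate $H_1(U(\CC),\ZZ)$, the character
$\chi_{Q_n}\circ\rho$ is the monodromy character of $\sqrt{u_n}$.

In particular these characters are independent. It follows that
$\Gamma(2)/\Gamma_r\simeq(\ZZ/2\ZZ)^r$, that $\pi_1(U(\CC))$ surjects onto this
group, and that the connected cover $U_r\to U_\CC$ attached to
$\rho^{-1}(\Gamma_r)$ has function field $K_{r,\CC}$.

As $-1\in\Gamma_r$, the morphism $X_{\Gamma_r}\to X_{\Gamma(2)}$ is generically a
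Galois cover with group $\Gamma(2)/\Gamma_r$. The period map of the universal cover
of $U(\CC)$ is $\rho$-equivariant. It therefore induces a
$\Gamma(2)/\Gamma_r$-equivariant holomorphic map $U_r\to X_{\Gamma_r}$, lying over
the birational morphism of (2). Over a dense Zariski open subset this is an
isomorphism of finite unramified covers, and it is algebraic by the Riemann
existence theorem.
\end{proof}

\subsection{Rational parametrizations}

Modulo squares we have $z/x\sim u_1$, $(1-z)/y\sim u_1u_2$ and
$(1-x)(1-y)(y-x)\sim u_2u_3$. Hence $K_{3,k}$ is generated over $k(x,y,z)$ by the
elements $\xi,\eta,w$ of \eqref{eq:cover}; it is the function field of
$\mathcal X_k$. Put
\[
F_k:=k(x,y,w),\qquad w^2=(1-x)(1-y)(y-x).
\]
Eliminating $z$, we see that $K_{3,k}=F_k(\xi,\eta)$ is the function field over
$F_k$ of the conic $x\xi^2+y\eta^2=1$.

\begin{prop}\label{prop:rational}
The fields $F_k$, $K_{2,k}$ and $K_{4,k}$ are purely transcendental over $k$.
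\end{prop}
\begin{proof}
Put $m:=w/(1-y)$. Then $m^2(1-y)=(1-x)(y-x)$, which gives
\[
y=\frac{m^2+x(1-x)}{m^2+1-x}.
\]
Thus $F_k=k(x,m)$. Next, $K_{2,k}=k(x,\xi,\eta)$, because $z=x\xi^2$ and
$y=(1-z)/\eta^2$.

Finally $K_{4,k}=K_{3,k}(s)$ with $s^2=x$, since $z\sim x$ in $K_{3,k}$. In this
field the equation of the conic becomes $(1-s\xi)(1+s\xi)=y\eta^2$. With
$t:=(1+s\xi)/\eta$ we find
\[
\eta=\frac{2t}{t^2+y},\qquad s\xi=\frac{t^2-y}{t^2+y}.
\]
Hence $K_{4,k}=F_k(s,t)=k(s,m,t)$. In each case the number of generators equals the
transcendence degree.
\end{proof}

\section{The unramified Brauer group}

In this section we write $F:=F_\CC$ and $K:=K_{3,\CC}=\CC(X_\Gamma)$.

\subsection{A local computation}

The following lemma will be applied to the completions of $K$, and later to the
completions of $\QQ$.

\begin{lem}\label{lem:local}
Let $L$ be a field of characteristic $\neq2$, and let $x,y$ be distinct elements of
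$L\setminus\{0,1\}$ such that
\[
(1-x)(1-y)(y-x)\sim1\qquad\text{and}\qquad(x,y)=0\text{ in }\Br(L).
\]
Put $\alpha:=(x,1-y)$.
\begin{enumerate}
\item We have $\alpha=(x,y-x)$.
\item Suppose that $L$ is complete for a discrete valuation $v$ with residue
characteristic $\neq2$. Then $\alpha$ is the symbol of two units.
\end{enumerate}
\end{lem}
\begin{proof}
The first hypothesis gives $(x,1-x)+(x,1-y)+(x,y-x)=0$, and $(x,1-x)=0$. This proves
the first point.

For the second point, recall that $1+h$ is a square whenever $v(h)>0$, and that
$0=(1,1)$ is a symbol of units. We distinguish four cases.
\begin{itemize}
\item If $v(x)<v(y)$, then $y-x\sim-x$ and $\alpha=(x,-x)=0$.
\item If $v(x)>v(y)$, then $y-x\sim y$ and $\alpha=(x,y)=0$.
\item If $v(x)=v(y)<v(y-x)$, then $x\sim y$ and $\alpha=(x,1-y)=(y,1-y)=0$.
\item Suppose that $v(x)=v(y)=v(y-x)=n$. If $n\neq0$, then
$v(1-x)=v(1-y)=\min(n,0)$, and the first hypothesis forces $v(y-x)$ to be even. So
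$n$ is even in any case. Both entries of $\alpha=(x,y-x)$ are then units up to
squares.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:unramified}
The class $(x,1-y)\in\Br(K)$ belongs to $\Br_{nr}(K/\CC)$.
\end{cor}
\begin{proof}
The equations \eqref{eq:cover} show that the hypotheses of Lemma \ref{lem:local}
hold in $K$. They thus hold in the completion of $K$ at any discrete valuation
trivial on $\CC$. A symbol of units has residue zero, by \eqref{eq:residue}.
\end{proof}

\subsection{Non-vanishing}\label{subsec:nontrivial}

\begin{prop}\label{prop:nonzero}
The class $(x,1-y)$ is non-zero in $\Br(K)$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:conic}, the kernel of $\Br(F)\to\Br(K)$ is generated by
$(x,y)$. We must therefore show that $(x,1-y)$ and $(x,y(1-y))$ are both non-zero in
$\Br(F)$. Put $\Delta:=(1-x)(1-y)(y-x)$, so that $F=\CC(x,y)(\sqrt\Delta)$.

Along the line $x=0$, the function $\Delta$ is a unit with reduction $y(1-y)$, which
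is not a square in $\CC(y)$. The corresponding valuation thus extends to $F$ with
ramification index $1$ and residue field $\CC(y)(\sqrt{y(1-y)})$. The residue of
$(x,1-y)$ is the class of $1-y$. It is non-trivial, because neither $1-y$ nor $y$ is
a square in $\CC(y)$.

Along the line $y=0$, the reduction of $\Delta$ is $x(x-1)$. The valuation extends
with ramification index $1$ and residue field $\CC(x)(\sqrt{x(x-1)})$. The residue of
$(x,y(1-y))$ is the class of $x$. It is non-trivial, because neither $x$ nor $x-1$ is
a square in $\CC(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\Gamma'=\Gamma_4$ and $\Gamma''=\Gamma_2$. By Propositions
\ref{prop:function_field} and \ref{prop:rational}, the two covers have degree $2$ and
the threefolds $X_{\Gamma'}$, $X_{\Gamma''}$ are rational. In particular $X_\Gamma$
is unirational.

By Corollary \ref{cor:unramified} and Proposition \ref{prop:nonzero}, the class
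$\alpha=(x,1-y)$ is an element of order $2$ of $\Br_{nr}(K/\CC)$. By Theorem
\ref{thm:invariance}, $X_\Gamma$ is neither stably rational nor retract rational.

Finally let $E/K$ be an extension of finite degree $n$, with $E$ purely transcendental
over $\CC$. The restriction of $\alpha$ to $E$ lies in $\Br_{nr}(E/\CC)=0$. Taking the
corestriction gives $n\alpha=0$, so $n$ is even.
\end{proof}

\subsection{The order of the group}\label{subsec:order}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $A:=(x,y)\in\Br(F)$, and let $B\subset\Br(F)$ be the preimage of
$\Br_{nr}(K/\CC)$. By Theorem \ref{thm:conic} we have
\[
\Br_{nr}(K/\CC)=B/\langle A\rangle.
\]
We already have a non-zero element of this group. It suffices to show that $A\neq0$
and that $B$ has at most $4$ elements.

The curve $(1-x)(1-y)(y-x)=0$ has bidegree $(2,2)$ in $\PP^1\times\PP^1$, and its only
singular point is $(1,1)$. Let $S$ be obtained from the double cover branched along this
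curve by resolving the singular point above $(1,1)$. It is a smooth projective surface
with function field $F$, and it is rational by Proposition \ref{prop:rational}.

Each of the four lines $x=0$, $y=\infty$, $x=\infty$, $y=0$ avoids $(1,1)$ and meets the
branch curve transversally at two points. Their preimages $C_1,C_2,C_3,C_4$ in $S$, taken
in this order, are therefore smooth and irreducible. The functions $x$ and $y$ are units
along every other irreducible curve of $S$, including the exceptional ones. Thus $A$ has
residue zero outside the $C_i$. Its residue is the class of $y$ along $C_1$ and $C_3$, and
the class of $x$ along $C_2$ and $C_4$.

The cover is étale above $(0,\infty)$. Let $P$ be a point of $S$ above it. The functions
$x$ and $1/y$ are local coordinates at $P$, and $C_1,C_2$ are the only ones of the four
curves passing through $P$. Both $\partial_{C_1}A$ and $\partial_{C_2}A$ have odd order at
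$P$; in particular they are non-zero, and $A\neq0$. The same holds for $C_3,C_4$ at a point
$P'$ above $(\infty,0)$.

Now let $\beta\in B$. By Lemma \ref{lem:residues}, $\beta$ has residue zero outside the
$C_i$, and
\[
\partial_{C_i}\beta=\varepsilon_i(\beta)\,\partial_{C_i}A
\]
for a unique $\varepsilon_i(\beta)\in\ZZ/2\ZZ$. Theorem \ref{thm:reciprocity}, applied at
$P$ and at $P'$, gives $\varepsilon_1=\varepsilon_2$ and $\varepsilon_3=\varepsilon_4$. An
element of the kernel of
\[
(\varepsilon_1,\varepsilon_3):B\to(\ZZ/2\ZZ)^2
\]
thus has residue zero along every curve of $S$. As $S$ is rational, such an element
vanishes by Theorem \ref{thm:invariance}. Hence $B$ has at most $4$ elements.

The assertion on $H^3(\widetilde X,\ZZ)$ follows from Theorem \ref{thm:invariance}, since
$\widetilde X$ is unirational.
\end{proof}

\begin{rmk}
The two cycles of rational curves $C_1\cup C_2$ and $C_3\cup C_4$ play the role of the two
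plane cubics in the example of Artin--Mumford. On $\PP^1\times\PP^1$ the class $(x,y)$ is
ramified along a single cycle of four lines. The double cover is branched at two opposite
corners of this cycle, which removes the reciprocity conditions at those corners.
\end{rmk}

\section{Rational points}\label{sec:points}

For a place $v$ of $\QQ$, we denote by $(s,t)_v$ the class of $(s,t)$ in $\Br(\QQ_v)$.

\begin{prop}\label{prop:global}
At every point of $\mathcal X(\QQ)$, we have $(x,1-y)_v=0$ for all places $v$ of $\QQ$.
\end{prop}
\begin{proof}
The hypotheses of Lemma \ref{lem:local} hold in every completion of $\QQ$. If $p$ is an odd
prime, $(x,1-y)_p$ is a symbol of two units of $\ZZ_p$, so it vanishes.

Suppose that $(x,1-y)_\infty\neq0$. This class equals $(x,y-x)_\infty$, so the three numbers
$x$, $1-y$ and $y-x$ are all negative. This is impossible, as their sum is $1$.

The class thus vanishes at every place other than $2$. By Hilbert's reciprocity law it also
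vanishes at $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The function field $K_{3,\QQ}$ of $\mathcal X$ is contained in $K_{4,\QQ}$, which is purely
transcendental over $\QQ$ by Proposition \ref{prop:rational}. So $\mathcal X$ is unirational
over $\QQ$.

At the point $(x,y,z)=(13,3,-11)$ of $U$ we have
\[
\frac zx=\frac{-143}{13^2},\qquad\frac{1-z}{y}=2^2,\qquad(1-x)(1-y)(y-x)=-15\cdot4^2.
\]
Since $-143\equiv-15\equiv1\pmod8$, these three numbers are squares in $\QQ_2$. The point
therefore lifts to $\mathcal X(\QQ_2)$.

On the other hand, let $x\in5+8\ZZ_2$ and $y\in3+4\ZZ_2$. Then $\QQ_2(\sqrt x)$ is the
unramified quadratic extension of $\QQ_2$. The element $1-y$ has valuation $1$, so it is not
a norm from this extension, and $(x,1-y)_2\neq0$. By Proposition \ref{prop:global}, no
rational point satisfies these conditions. They define a non-empty open subset of
$\mathcal X(\QQ_2)$, whence the result.
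\end{proof}

\appendix
\section{Results on Brauer groups}\label{app}

We collect here the standard results used above; a general reference is \cite{CTS21}. All
fields in this appendix contain $\CC$.

A discrete valuation $v$ of a field $L$, trivial on $\CC$ and with residue field $\kappa$,
gives a residue map $\partial_v:\Br(L)\to H^1(\kappa,\QQ/\ZZ)$. It factors through the Brauer
group of the completion, and it commutes with extensions of ramification index $1$. The
$2$-torsion of the target is $\kappa^\times/\kappa^{\times2}$, and for a unit $u$ with
reduction $\bar u$ we have
\begin{equation}\label{eq:residue}
\partial_v(u,t)=\bar u^{\,v(t)}.
\end{equation}
If $L/\CC$ is finitely generated, $\Br_{nr}(L/\CC)$ is the intersection of the kernels of all
the $\partial_v$.

\begin{thm}[{\cite{AM72,Sal84,CTO89}}]\label{thm:invariance}
The group $\Br_{nr}(L/\CC)$ is functorial for inclusions of finitely generated fields. It
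vanishes if $L$ is stably rational over $\CC$, or more generally retract rational. If $Y$ is
a smooth projective model of $L$, it consists of the classes with residue zero along every
prime divisor of $Y$. If moreover $Y$ is unirational, it is isomorphic to
$H^3(Y,\ZZ)_{tor}$.
\end{thm}

\begin{thm}[{see \cite[Chapter 7]{CTS21}}]\label{thm:conic}
Let $A\in\Br(L)$ be a quaternion class and $E$ the function field of the associated conic.
The kernel of $\Br(L)\to\Br(E)$ is generated by $A$. The image consists of the classes with
residue zero at every discrete valuation of $E$ trivial on $L$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{AM72}}]\label{thm:reciprocity}
Let $S$ be a smooth projective rational surface, $P$ a point of $S$, and
$\beta\in\Br(\CC(S))$. Suppose that the irreducible curves $C\ni P$ with
$\partial_C\beta\neq0$ are smooth, and that each of these residues is the class of a function
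$f_C\in\CC(C)^\times$ modulo squares. Then $\sum_C\mathrm{ord}_P(f_C)$ is even.
\end{thm}

\begin{lem}\label{lem:residues}
Let $L/\CC$ be finitely generated, and let $A$ and $E$ be as in Theorem \ref{thm:conic}. Let
$\beta\in\Br(L)$ be a class whose image lies in $\Br_{nr}(E/\CC)$. For every discrete
valuation $v$ of $L$ trivial on $\CC$, we have $\partial_v\beta\in\{0,\partial_vA\}$.
\end{lem}
\begin{proof}
Using the identity $(u,t)=(-ut,t)$ and removing squares, we can write $A=(u,t)$ with $v(u)=0$
and $v(t)\in\{0,1\}$. Consider the model $\zeta^2=u\xi^2+t\eta^2$ of the conic over the
valuation ring. It is smooth at the generic point of each component of its special fiber. Such
a component therefore defines an extension of $v$ to $E$ with ramification index $1$. Let
$\kappa'/\kappa$ be the extension of residue fields. By hypothesis, $\partial_v\beta$ lies in
the kernel of
\[
H^1(\kappa,\QQ/\ZZ)\to H^1(\kappa',\QQ/\ZZ).
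\]
If $v(t)=0$, the special fiber is a smooth conic. Then $\kappa$ is algebraically closed in
$\kappa'$ and the kernel is zero. If $v(t)=1$, the special fiber is $\zeta^2=\bar u\xi^2$. Then
$\kappa'$ is purely transcendental over $\kappa(\sqrt{\bar u})$, and the kernel is generated by
the class of $\bar u$, which is $\partial_vA$.
\end{proof}

\end{document}
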